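# The genus-zero extremal Gromov–Witten theory of moduli spaces of sheaves on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Qin computed the one-point genus-zero Gromov–Witten invariants of the moduli space of rank-two sheaves on $\mathbb P^2$, in the classes contracted by the Gieseker–Uhlenbeck morphism. We determine these extremal invariants for any number of tautological insertions and any rank, for unobstructed moduli spaces of coprime rank and degree on any regular surface. On del Pezzo and toric surfaces this gives all genus-zero extremal invariants. The one- and two-point invariants are given in closed form. The structure constants do not depend on $c_2$, which proves a precise form of a conjecture of Li and Qin.

## 1. Introduction

### 1.1. Previous results

Li and Qin [LQ1] considered stable sheaves on $\mathbb P^2$ with rank $2$, $c_1=-1$ and $c_2=n\ge3$. On a basis $\Xi_1,\dots,\Xi_6$ of $H_4$ of the moduli space, they found the one-point extremal invariants of degree $d$ to be
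$$-6/d^2,\quad 12/d^2,\quad 0,\quad -6/d^2,\quad 0,\quad 0.\tag{1}$$
They conjectured that the $k$-point extremal invariants are also independent of $n$ [LQ1, Conjecture 1.2].

Two neighbouring cases are now well understood.

* **Rank one.** Okounkov and Pandharipande [OkP] treated the Hilbert scheme of $\mathbb C^2$. For projective surfaces, Li and Li [LL] computed the two-point extremal invariants, and Li and Qin [LQ2] studied the three-point invariants. Nesterov [N2] recently reduced the whole extremal theory to that of $\mathbb C^2$.
* **Framed sheaves on $\mathbb C^2$.** Maulik and Okounkov [MO] determined the equivariant genus-zero theory in every rank. Tseng and Yan [TY] recently computed the genus-one divisor invariants.

For projective moduli spaces of rank at least two on surfaces with nontrivial canonical class, I know of no computation of extremal invariants beyond (1). This paper treats genus zero. It does not address genus one or irregular surfaces.

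### 1.2. Setting

Cohomology has rational coefficients. Let $S$ be a smooth complex projective surface with $b_1(S)=0$, canonical class $K$ and ample divisor $H$. Fix $r\ge2$ and $c_1\in\operatorname{Pic}S$ with $\gcd(r,c_1\cdot H)=1$.

Let $M=M_n$ be the moduli space of stable sheaves of rank $r$, determinant $c_1$ and $c_2=n$. It is projective and has a universal sheaf $\mathcal V$. We assume that
$$\operatorname{Ext}^2(V,V)_0=0\quad\text{for all }V\in M .$$
This is automatic if $K\cdot H<0$, for example for any polarization of a del Pezzo or toric surface.

For a flat family $\mathcal E$ on $B\times S$, put
$$\overline{\operatorname{ch}}(\mathcal E)=\operatorname{ch}(\mathcal E)\exp\big(-c_1(\mathcal E)|_{B\times \mathrm{pt}}/r\big).$$
The *degree* of a family over a curve $C$ is $\beta=\int_C\overline{\operatorname{ch}}(\mathcal E)\in H^2(S)\oplus H^4(S)$. A curve in $M$ is contracted by the Gieseker–Uhlenbeck morphism exactly when $\beta=-d\cdot\mathrm{pt}$ (Lemma 8). We then call it *extremal of degree $d$*. In the case of [LQ1] this is their class $d\mathfrak f$. Define $\Gamma_d(\alpha_1,\dots,\alpha_k)\in H^*(M)$ by
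$$\langle\alpha_0,\alpha_1,\dots,\alpha_k\rangle_{0,d}=\int_M\alpha_0\,\Gamma_d(\alpha_1,\dots,\alpha_k).$$

**Tautological classes.** Let $\mathbb D=\operatorname{Sym}\big(H^*(S)[x]/\mathbb Q1\big)$, and write $p(s)$ for the generator given by $s\in H^*(S)[x]$. For $\gamma\in H^{2i}(S)$, the generator $p(\gamma x^k)$ has degree $i+k$. Define a ring homomorphism
$$\rho:\mathbb D\to H^*(M),\qquad \rho\,p(\gamma x^k)=k!\int_S\gamma\,[\overline{\operatorname{ch}}(\mathcal V)\operatorname{td}_S]_{k+2}\quad(i+k>0).$$
The same rule realizes $\mathbb D$ on the base of any flat family.

If $K\cdot H<0$, then $\rho$ is surjective. Indeed, the diagonal of $M$ is then $c_{\dim M}$ of the relative complex $-R\mathrm{Hom}(V,V')$ [Be, Ma]. This class is unchanged by twisting, since the complex has rank $\dim M-1$.

Let $\gamma_a,\gamma^a$ be dual bases of $H^2(S)$. Put $\phi_1=-c_1$ and, for $k\ge0$,
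$$\phi_{k+2}=-(k+1)\Big(p(\mathrm{pt}\,x^k)+\sum_a\gamma^a\,p(\gamma_ax^k)+\tfrac k2K\,p(\mathrm{pt}\,x^{k-1})\Big)\in\mathbb D\otimes H^*(S).\tag{2}$$
Set
$$c(x)=x^r\exp\Big(\sum_{j\ge1}\phi_jx^{-j}\Big).$$
Modulo $H^4(S)$ we have $\rho\phi_j=-(j-1)!\,\overline{\operatorname{ch}}_j(\mathcal V)$. Thus, modulo $H^4(S)$, $\rho\,c(x)$ is the normalized Chern series $\sum_j(-1)^j\bar c_j(\mathcal V)x^{r-j}$.

**Residues.** For a Laurent series $f$ in $x^{-1}$, let $\operatorname{Res}f$ be the coefficient of $x^{-1}$, let $f_+$ be the polynomial part, and let $f_-=f-f_+$. Put
$$\{f,g\}=\operatorname{Res}\big(f\cdot(g_+)'\big),\qquad Q=(-1)^rq .$$
We let $s=\sum s_jx^j$ be a general element of $H^*(S)[x]$ with formal coefficients. A linear map on $\mathbb D$ is then specified by its value on $e^{p(s)}$.

Expressions are first expanded as power series in $q,K,\phi_j,s_j$. The resulting rational functions are then expanded in an indicated region, such as $z\gg x$.

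### 1.3. New results

Define
$$A_m^\pm(f)=\frac1m\operatorname{Res}f^m\pm\frac{mK}2\sum_{\substack{k+l=m\\k,l\ge1}}\frac{\{f^k,f^l\}}{kl}.$$

**Theorem 1 (two-point invariants).**
$$\sum_{d\ge1}q^d\,\Gamma_d\big(\rho\,e^{p(s)}\big)=-\rho\left(e^{p(s)}\sum_{m\ge1}\log(1-Q^m)\int_SK\,A_m^+\!\Big(\frac{e^{-s(x)}}{c(x)}\Big)\,A_m^-\big(e^{s(x)}c(x+K)\big)\right).$$

For a given $\tau\in\mathbb D$, the factor $A_m^+$ contributes only if $rm\le\deg\tau+1$. So $\sum_d d\,q^d\Gamma_d(\rho\tau)$ is a finite combination of the rational functions $mQ^m/(1-Q^m)$, as in [LL, MO].

**Corollary 2 (one-point invariants).** *For all $\alpha\in H^*(M)$ and $d\ge1$,*
$$\langle\alpha\rangle_{0,d}=-\frac1{d^2}\int_{M\times S}\alpha\,K\,c_3(\mathcal V)\quad\text{if }r=2,\qquad \langle\alpha\rangle_{0,d}=0\quad\text{if }r\ge3 .$$

The case $S=\mathbb P^2$, $r=2$ recovers (1).

For more insertions, put
$$f_h(x)=Q^he^{s(x-hz)-s(x)}\prod_{a=1}^h\frac{c(x-az+K)}{c(x-(a-1)z)},\qquad L_h=-\log(1-f_h),$$
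$$G=\frac1{(y_2-x_1)^2}+\frac1{(y_1-x_2)^2}-\frac1{(x_2-x_1)^2}-\frac1{(y_2-y_1)^2},$$
and
$$W=-\int_SK\sum_{h\ge1}\operatorname{Res}\operatorname{Li}_2(f_h)+\frac12\int_SK^2\sum_{h_1,h_2\ge1}\operatorname*{Res}_{x_1,x_2}L_{h_1}(x_1)L_{h_2}(x_2)\,G\big|_{y_i=x_i-h_iz}.\tag{3}$$
Here $\operatorname{Li}_2(f)=\sum_{k\ge1} f^k/k^2$, and $z$ is larger than all the $x$-variables. The variables $x_1,x_2$ are in *standard order*: the one with smaller $h_i$ is larger, and if $h_1=h_2$ we average the two orders. Define
$$\mathsf V:\mathbb D\to\mathbb D((z^{-1}))[[q]],\qquad \mathsf V\big(e^{p(s)}\big)=e^{p(s)+W}.$$

Let $\mathbf t\in\mathbb D[[q,t_1,\dots,t_m]]$ have no constant term. There is a unique Birkhoff factorization
$$\mathsf V\circ e^{\mathbf t/z}=\Psi\circ\Phi,\qquad \Psi=\mathrm{id}+\mathsf B(\mathbf t)z^{-1}+O(z^{-2}).\tag{4}$$
Here $\Psi$ and $\Phi$ are $z$-linear power series in $q,t_i$ with constant term $\mathrm{id}$, and each coefficient of $\Phi$ maps $\mathbb D$ to $\mathbb D[z]$. They are found order by order, by separating negative from nonnegative powers of $z$.

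**Theorem 3 (any number of points).** *Put $\sigma=\rho(\mathsf B(\mathbf t)1)$. For every $\tau\in\mathbb D$,*
$$\rho\big(\mathsf B(\mathbf t)\tau\big)=\sigma\cdot\rho\tau+\sum_{d\ge1,\ k\ge0}\frac{q^d}{k!}\,\Gamma_d(\rho\tau,\underbrace{\sigma,\dots,\sigma}_{k}).$$

**Corollary 4 (independence of $c_2$).** *There are linear maps $\mathsf P_d:\mathbb D^{\otimes k}\to\mathbb D$, effectively computable from (3) and independent of $n$ and $H$, such that*
$$\langle\alpha,\rho\tau_1,\dots,\rho\tau_k\rangle_{0,d}=\int_{M_n}\alpha\cdot\rho\,\mathsf P_d(\tau_1,\dots,\tau_k)$$
*for all $n$ and all $\alpha\in H^*(M_n)$. If $K\cdot H<0$, this gives every genus-zero extremal invariant.*

Li and Qin do not specify how classes on different $M_n$ are to be compared. Corollary 4 proves their conjecture when they are compared through $\mathbb D$: the structure constants in the tautological generators are the same for all $n$.

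### 1.4. Method

We use Nesterov's quasimap wall-crossing [N1]. The main new steps are the closed formula (3) for the quasimap vertex with arbitrary descendents, and its explicit Birkhoff factorization at $\mathbf t=0$.

Several ideas are borrowed. Graph spaces and Birkhoff factorization are used as by Givental and Ciocan-Fontanine–Kim [CK]. Flags of sheaves occur as fixed loci in [Ob, N1]. The reduction of virtual Quot integrals to a canonical curve is due to Oprea and Pandharipande [OP]; we interpolate so that the curve need not exist. The iterated residues are in the style of Neguţ [Ne], and the cluster expansion is in the style of Nekrasov–Shatashvili [NS].

## 2. Virtual integrals on Quot schemes

Write $\chi(-,-)$ for the $K$-theory class of $R\mathrm{Hom}$ along $S$, and $e^x$ for a line bundle with first Chern class $x$.

Let $B$ be a projective scheme and $\mathcal E$ a $B$-flat family of torsion-free sheaves on $S$. Choose a resolution
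$$0\to\mathcal W\to\mathcal A^{\oplus N}\to\mathcal E\to0,$$
with $\mathcal A$ an exterior product of line bundles. The kernel $\mathcal W$ is locally free.

Let $\pi:Z\to B$ be the Quot scheme of length-$\ell$ quotients $\mathcal E\to\mathcal Q$. It is the zero scheme, in $Y=B\times\operatorname{Quot}_S(\mathcal O^N,\ell)$, of a section of the vector bundle $\mathcal N=\mathrm{pr}_*(\mathcal W^\vee\otimes\mathcal Q)$. The second factor of $Y$ has a standard virtual class [OP]. Let $\pi^!\alpha$ be the localized top Chern class of $\mathcal N$ applied to $\alpha\times[\operatorname{Quot}_S]^{\rm vir}$.

**Lemma 5.** *Suppose $B$ and $Z$ have perfect obstruction theories with $T_Z^{\rm vir}=T_B^{\rm vir}+\chi(\mathcal E-\mathcal Q,\mathcal Q)$ in $K$-theory. Then $[Z]^{\rm vir}=\pi^![B]^{\rm vir}$.*

*Proof.* Pull back to an affine-space bundle over $Y$ with affine total space (Jouanolou's trick). This is injective on Chow groups, so we may assume $Y$ is affine.

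The map $\mathcal N^\vee|_Z\to\mathbb L_Y|_Z$ then lifts to the obstruction theory of $Y$. The cone of the lift is a perfect obstruction theory on $Z$, with virtual class $\pi^![B]^{\rm vir}$ by functoriality [KKP]. It has the same $K$-theory class as the given one. By Siebert's formula [Si], the virtual class on a quasi-projective scheme depends only on this $K$-theory class. ∎

For a divisor class $D$, define a functional $\int_{D^\ell}$ on $H^*(S^\ell)[\delta_{ij}:i<j]$ as follows. A monomial in the $\delta_{ij}$ is a multigraph $g$ on $\{1,\dots,\ell\}$. Let $b_v$ be the first Betti number of its component $v$, and let $\iota:S^{\pi_0(g)}\to S^\ell$ be the partial diagonal. Put
$$\int_{D^\ell}\delta^g\alpha=\int_{S^{\pi_0(g)}}\iota^*\alpha\prod_vD_v\,(-K_v-D_v)^{b_v}.\tag{5}$$
This is polynomial in $D$. If $C\in|D|$ is smooth, it is the integral over $C^\ell$ with $\delta_{ij}$ the diagonals, by adjunction.

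Let $\Theta$ be a polynomial in the Künneth components of $\operatorname{ch}\mathcal Q$, with coefficients in $H^*(B)$. Let $\Theta(x)\in H^*(B\times S^\ell)[x_1,\dots,x_\ell]$ be the result of substituting
$$\mathcal Q=\sum_i\mathcal O_i\,e^{x_i},$$
where $\mathcal O_i$ is the structure sheaf of the $i$-th point. Write $c_{\mathcal E}(x)=\sum_j(-1)^jc_j(\mathcal E)x^{\operatorname{rk}\mathcal E-j}$. A series in $x_i$ with coefficients in $H^*(S)$ is always pulled back from the $i$-th factor of $S^\ell$.

**Proposition 6.**
$$\pi_*(\Theta\cap\pi^!\alpha)=\left(\frac{(-1)^\ell}{\ell!}\int_{K^\ell}\operatorname*{Res}_{x_\ell\gg\dots\gg x_1}\frac{\Theta(x)}{\prod_ic_{\mathcal E}(x_i)}\prod_{i<j}\frac{x_j-x_i}{x_j-x_i+\delta_{ij}}\right)\cap\alpha .$$

*Proof.* Absorb $e(\mathcal N)$ into $\Theta$; its substitution is $\prod_i c_{\mathcal W}(x_i)$. Twisting by $\mathcal A$ translates the $x_i$. This does not affect the last product, because (5) kills multiples of $\delta_{ij}(\gamma_i-\gamma_j)$ for $\gamma\in H^*(S)$. So we may assume that $B$ is a point and $\mathcal E=\mathcal O^N$.

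Let a torus act on $\mathcal O^N$ with weights $v_1,\dots,v_N$. The fixed loci are the products $\prod_a S^{[\ell_a]}$ with $\sum\ell_a=\ell$. Their obstruction bundles are $\bigoplus_a(K^{[\ell_a]})^\vee$, and their virtual normal bundles are
$$N_S=\sum_{a\ne b}\chi(I_{Z_a},\mathcal O_{Z_b})\,e^{v_b-v_a}$$
(see [OP]). Put $D=K+mH$ and
$$J(m)=\sum_{\ell_1+\dots+\ell_N=\ell}\ \int_{\prod S^{[\ell_a]}}\frac{\Theta\,\prod_ae(D^{[\ell_a]})}{e(N_S)} .$$
By Grothendieck–Riemann–Roch, $J$ is a polynomial in $m$. By virtual localization, the equivariant integral we want is $(-1)^\ell J(0)$.

For $m\gg0$ choose a smooth curve $C\in|D|$, so that $e(D^{[\ell_a]})=[C^{[\ell_a]}]$. Let $J_C(m)$ be the equivariant integral of $\Theta$ over the smooth variety $\operatorname{Quot}_C(\mathcal O^N,\ell)$. By localization, $J_C(m)$ is given by the same sum, with $N_S$ replaced by its analogue $N_C$ on the curve.

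For $Z_a\subset C$, the derived restriction of $I_{Z_a}$ to $C$ has class $I_{Z_a/C}+\mathcal O_{Z_a}(-D)$. Hence
$$N_S=N_C+\sum_{a\ne b}\chi_C\big(\mathcal O_{Z_a},\mathcal O_{Z_b}(D)\big)e^{v_b-v_a}.$$
Pull back to $C^\ell$, where $\chi_C(\mathcal O_i,\mathcal O_j(D))=e^{D_j}(1-e^{\delta_{ij}})$ and $\delta_{ij}^2=-(K_i+D_i)\delta_{ij}$. Then $e(N_C)/e(N_S)$ is a product of factors
$$\frac{(v+D_j+\delta_{ij})(-v+D_i+\delta_{ij})}{(v+D_j)(-v+D_i)}=1+\frac{m\,\delta_{ij}H_i}{(v+D_j)(-v+D_i)},\qquad v=v_b-v_a .$$
The rest of each integrand is a fixed polynomial in the $\delta_{ij}$ and in classes from $S^\ell$. By (5), $J_C(m)$ is therefore a polynomial for $m\gg0$, and $J-J_C$ is divisible by $m$.

It remains to compute $J_C$. The variety of flags $\mathcal O_C^N=E_0\supset\dots\supset E_\ell$ with steps of length one maps to $\operatorname{Quot}_C$ with degree $\ell!$. It is a tower of projective bundles over $C^\ell$, with $E_{j-1}/E_j=\mathcal O_je^{x_j}$. The fibre of $E_{j-1}$ at the $j$-th point has class $\sum_a e^{v_a}-\sum_{i<j}e^{x_i}(1-e^{-\delta_{ij}})$. So pushforward along the $j$-th step is
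$$g(x_j)\longmapsto\operatorname*{Res}_{x_j}\frac{g(x_j)}{\prod_a(x_j-v_a)}\prod_{i<j}\frac{x_j-x_i}{x_j-x_i+\delta_{ij}} .$$
Apply these pushforwards and then $\frac1{\ell!}\int_{D^\ell}$. Setting $m=0$ and $v_a=0$ gives the formula. ∎

The next lemma sums such residues. For a Laurent series $f$ with formal coefficients, define
$$\mathcal F(f)=\epsilon\log\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!\,\epsilon^\ell}\operatorname*{Res}_{x_\ell\gg\dots\gg x_1}\prod_if(x_i)\prod_{i<j}\frac{x_j-x_i}{x_j-x_i+\epsilon}.$$
Expanding the last product in $\epsilon$ gives a sum over multigraphs. By the exponential formula, $\mathcal F=\sum_{b\ge0}\epsilon^b\mathcal F_b$, where $\mathcal F_b$ collects the connected graphs with first Betti number $b$.

**Lemma 7.** *With $L=-\log(1-f)$, we have $\mathcal F_0=-\operatorname{Res}\operatorname{Li}_2(f)$ and $\mathcal F_1=\frac12\{L,L\}$.*

*Proof.* Let $\theta$ be the operator that multiplies by the degree in $f$. Separating the variable $x_1=v$ gives
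$$\theta\mathcal F=-\operatorname*{Res}_vf(v)\exp\frac{\mathcal F(fe^\eta)-\mathcal F(f)}\epsilon,\qquad\eta(x)=-\log\Big(1+\frac\epsilon{x-v}\Big),\quad x\gg v.\tag{6}$$
Modulo $\epsilon^2$, this determines $\mathcal F_0$ and $\mathcal F_1$ by induction on the degree in $f$. So it suffices to check (6) for the stated expressions.

Put $P=e^L-1$. We use $\operatorname{Res}_xg(x)/(x-v)=g_+(v)$ and
$$\operatorname{Li}_2(fe^\eta)=\operatorname{Li}_2(f)+L\eta+\tfrac12P\eta^2+\cdots.$$
The first variation of $\frac12\{L,L\}$ is $\frac12\operatorname{Res}P\eta\,(L_+'-L_-')$. Hence, modulo $\epsilon^2$, the exponent in (6) is
$$L_+-\tfrac\epsilon2\big(L'+P'+P(L_+'-L_-')\big)_+=L_+-\epsilon\,(e^LL_+')_+ .$$
Since $fe^{L_+}=e^{L_+}-e^{-L_-}$, the right side of (6) equals
$$-\operatorname{Res}L+\epsilon\operatorname{Res}\big((1-e^{-L_-})e^LL_+'\big)=-\operatorname{Res}L+\epsilon\operatorname{Res}(e^LL_+').$$
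The left side is $-\operatorname{Res}L+\frac\epsilon2\operatorname{Res}P(L_+'-L_-')$. The two agree because $\operatorname{Res}PL'=0$. ∎

## 3. Extremal quasimaps and the vertex

A *quasimap* from a nodal marked curve $C$ is a flat family $\mathcal E$ on $C\times S$, up to twisting by line bundles from $C$, whose fibres lie in $M$ outside finitely many *base points*. Nodes and markings may not be base points. A genus-zero quasimap is *stable* if every component has at least two special points, and the family is nonconstant on each component with exactly two.

**Lemma 8.** *The degree of a quasimap satisfies $-H\cdot\beta\ge0$. If equality holds, then $\beta=-d\cdot\mathrm{pt}$ for an integer $d\ge0$, there are at most $d$ base points, and $d=0$ only for constant quasimaps.*

*Proof.* By additivity we may assume $C$ is smooth. Let $\mathcal E'$ be the family of stable sheaves obtained by extending the rational map $C\dashrightarrow M$. After a twist, $\mathcal E\subset\mathcal E'$ with equality away from the base points.

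At a base point with local parameter $t$, the fibre $V$ of $\mathcal E'$ has the increasing filtration $V_i=(\mathcal E\cap t^i\mathcal E')/(\mathcal E\cap t^{i+1}\mathcal E')$. The graded pieces of $\mathcal E'/\mathcal E$ are the $V/V_i$, so
$$\beta(\mathcal E)=\beta(\mathcal E')-\sum_{\text{base points}}\ \sum_{i\ge0}\Big(\operatorname{ch}(V/V_i)-\frac{\operatorname{rk}(V/V_i)}r\operatorname{ch}V\Big).$$
By slope stability, each bracket has nonnegative $H$-degree. This degree is zero only if $V_i=0$ or $V/V_i$ has finite length. At a base point some $V_i$ differs from both $0$ and $V$. So in the case of equality, each base point contributes a positive integer to $d$.

The number $-H\cdot\beta(\mathcal E')$ is a positive multiple of the degree of the semiample line bundle defining the Gieseker–Uhlenbeck morphism. If it vanishes, all fibres of $\mathcal E'$ have the same double dual $E$ and the same singularity cycle [HL, §8.2].

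After a twist, $\mathcal E'$ is then the kernel of a surjection $\mathcal O_C\boxtimes E\to\mathcal Q$, where $\mathcal Q$ is flat over $C$ and supported over finitely many points of $S$. Thus $\beta(\mathcal E')=-\deg(\mathrm{pr}_*\mathcal Q)\cdot\mathrm{pt}$. The bundle $\mathrm{pr}_*\mathcal Q$ is a quotient of a trivial bundle. Its degree is therefore nonnegative, and is zero only if the quotient is constant. ∎

In particular, an extremal degree splits only into extremal degrees. Let $\mathrm{QM}_k(d)$ be the stack of stable genus-zero $k$-pointed quasimaps that are extremal of degree $d$. Our hypotheses imply those of [N1], and Theorems B and C there give the following.

**(N1)** $\mathrm{QM}_k(d)$ is a proper Deligne–Mumford stack. It has a perfect obstruction theory relative to the stack of prestable curves, with tangent complex $R\mathrm{Hom}_{C\times S}(\mathcal E,\mathcal E)_0[1]$.

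**(N2)** There is a series $\mu(z)\in qH^{\rm ev}(M)[z][[q]]$ such that, for $k\ge2$ and as generating series in $q$,
$$\langle\alpha_1,\dots,\alpha_k\rangle^{\rm QM}_0=\sum_{m\ge0}\frac1{m!}\langle\alpha_1,\dots,\alpha_k,\underbrace{\mu(-\psi),\dots,\mu(-\psi)}_m\rangle^{\rm GW}_0 .$$

Nodes map to the smooth variety $M$. The normalization sequence therefore gives the usual splitting of the virtual classes along boundary divisors, as in [Beh].

Now consider extremal quasimaps from a fixed $\mathbb P^1$ with no base point at $\infty$. Let $\mathbb C^*$ act with weight $z$ on $T_0\mathbb P^1$. Let $t$ be the character of the coordinate at $0$, so $c_1(t)=-z$.

A fixed quasimap is constant away from $0$, with some value $V\in M$. Near $0$ it is a graded module $\bigoplus V_it^i$, and flatness means that the maps $V_i\to V_{i+1}$ are injective. The same description holds in families. We shift the grading so that $V_0$ is the first nonzero term. By the proof of Lemma 8, $V/V_0$ then has finite length.

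The fixed loci in degree $d$ are therefore indexed by partitions $\lambda=(h_1\ge\dots\ge h_\ell)$ of $d$. The locus $F_\lambda$ is the projective scheme of flags
$$V_0\subset V_1\subset\dots\subset V$$
in which the length of $\mathcal Q_h=V_h/V_{h-1}$ is the multiplicity of $h$ in $\lambda$.

For $\tau\in\mathbb D$, let $\tau|_0$ be its equivariant realization on the fibre over $0$. Define
$$\operatorname{Vert}(\tau)=\sum_\lambda q^{|\lambda|}\,(\mathrm{ev}_\infty)_*\frac{\tau|_0\cap[F_\lambda]^{\rm vir}}{e(N^{\rm vir})}.$$

**Proposition 9.** $\operatorname{Vert}=\rho\circ\mathsf V$.

*Proof.* **Step 1: the tangent complex.** In $K$-theory, $\mathcal E|_0=V+\sum_h(t^h-1)\mathcal Q_h$. Localization on $\mathbb P^1$ gives
$$T^{\rm vir}-T_M=\frac{\chi(V,V)-\chi(\mathcal E|_0,\mathcal E|_0)}{1-t}.$$
Expanding, this equals
$$\sum_h\Big(\sum_{a=0}^{h-1}t^a\chi(V,\mathcal Q_h)-\sum_{a=1}^ht^{-a}\chi(\mathcal Q_h,V)\Big)-\sum_{h,h'}\chi(\mathcal Q_h,\mathcal Q_{h'})\sum_{a=0}^{h'-1}(t^a-t^{a-h}).\tag{7}$$
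The fixed part of (7) is $\sum_h\chi(V_{h-1},\mathcal Q_h)$.

The map $F_\lambda\to M$ is a tower of relative Quot schemes, and each stage is itself some $F_{\lambda'}$. So Lemma 5 and Proposition 6 apply at every stage. We substitute $\mathcal Q_h=\sum_{h_i=h}\mathcal O_ie^{x_i}$ and take residues in the region $z\gg x_\ell\gg\dots\gg x_1$. A common translation of the $x_i$ replaces $\operatorname{ch}\mathcal V$ by $\overline{\operatorname{ch}}\,\mathcal V$.

**Step 2: the integrand.** The functional $\int_{K^\ell}$ kills the ideal generated by the point classes of the factors of $S^\ell$. We compute modulo this ideal.

Put $y_i=x_i-h_iz$. The insertion $e^{p(s)}|_0$ becomes $\rho(e^{p(s)})\prod_ie^{s(y_i)-s(x_i)}$. The Euler class of $t^a\chi(V,\mathcal O_ie^{x_i})$ is $\rho\,c(x_i-az)$. By Serre duality, that of $t^{-a}\chi(\mathcal O_ie^{x_i},V)$ is $(-1)^r\rho\,c(x_i-az+K)$. Together with $q^{h_i}$ and the denominator in Proposition 6, the $i$-th point therefore contributes $f_{h_i}(x_i)$.

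Let $\Delta_{ij}$ be the diagonal class of $S\times S$. Modulo our ideal, $\Delta_{ij}^2=0$ and
$$e\big(\chi(\mathcal O_i,\mathcal O_j)e^v\big)=1-\Delta_{ij}/v^2\qquad(i\ne j).$$
For $i=j$ this Euler class is $1$.

The last sum in (7) telescopes when the two orderings of a pair $i<j$ are combined. The result is the factor $1+\Delta_{ij}G_{ij}$, where $G_{ij}=G(x_i,y_i,x_j,y_j)$, provided we account for the terms of weight zero:

* If $h_i>h_j$, there is one such term. It is supplied by the factor $1/c_{V_{h_j}}(x_j)$ in Proposition 6.
* If $h_i=h_j$, there are two. They belong to a single stage of the tower and must be omitted.

Put $G'_{ij}=G_{ij}$ in the first case and $G'_{ij}=G_{ij}+2(x_j-x_i)^{-2}$ in the second. Then $\operatorname{Vert}(e^{p(s)})$ is the image under $\rho$ of $e^{p(s)}$ times
$$\sum_\lambda\frac{(-1)^\ell}{|\operatorname{Aut}\lambda|}\int_{K^\ell}\operatorname{Res}\ \prod_if_{h_i}(x_i)\prod_{i<j}(1+\Delta_{ij}G'_{ij})\prod_{\substack{i<j\\h_i=h_j}}\frac{x_j-x_i}{x_j-x_i+\delta_{ij}}.\tag{8}$$

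**Step 3: summation.** Expand (8) as a sum over graphs with $\delta$-edges and $\Delta$-edges. Its logarithm is the sum over connected graphs. By (5) and Lemma 7, those with no $\Delta$-edge contribute
$$\sum_h\int_SK\big(\mathcal F_0(f_h)-2K\mathcal F_1(f_h)\big)=-\sum_h\int_S\Big(K\operatorname{Res}\operatorname{Li}_2(f_h)+K^2\{L_h,L_h\}\Big).$$

Each component of the $\delta$-subgraph carries a factor $K$. Each $\delta$-cycle and each end of a $\Delta$-edge puts a further class from $H^2(S)$ on that component. So the only other nonzero connected graphs consist of two $\delta$-trees joined by one $\Delta$-edge.

Trees with a marked vertex are counted by the first variation of $\mathcal F_0$, which is $-L_h$. These graphs therefore contribute
$$\frac12\int_SK^2\sum_{h_1,h_2}\operatorname{Res}L_{h_1}(x_1)L_{h_2}(x_2)\,G',$$
with $x_1,x_2$ in standard order. Finally, $\{L_h,L_h\}=\operatorname{Res}L_h(x_1)L_h(x_2)(x_2-x_1)^{-2}$, so the term $-K^2\{L_h,L_h\}$ converts $G'$ into $G$. The total is $W$. ∎

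## 4. Proofs of Theorem 3 and Corollary 4

It suffices to prove Theorem 3 for $\mathbf t=\sum t_i\tau_i$ with $\tau_i\in\mathbb D$. The general case follows by substitution.

Let $\mathcal H=H^{\rm ev}(M)$. For a family of quasimaps, realize $\mathbf t$ on the total space of the curves, and let $\kappa(\mathbf t)$ be its integral over the fibres. This class is additive under gluing of curves. For a formal variable $a\in\mathcal H$, define an operator on $\mathcal H$ by
$$B(a,\mathbf t)\alpha=\rho(\mathbf t)\alpha+\sum_{(k,d)\ne(0,0)}\frac{q^d}{k!}\,\mathrm{ev}_{2*}\Big(\mathrm{ev}_1^*\alpha\prod_{i=3}^{k+2}\mathrm{ev}_i^*a\cdot e^{\kappa(\mathbf t)}\cap[\mathrm{QM}_{k+2}(d)]^{\rm vir}\Big).$$
We identify $B(0,\mathbf t)$ first with $\mathsf B(\mathbf t)$, and then with a Gromov–Witten operator.

### 4.1. Comparison with the Birkhoff factor

Let $\mathrm{Cap}_d$ parametrize extremal quasimaps of degree $d$ from a fixed $\mathbb P^1$ with a possibly empty chain of rational curves attached at $\infty$. There is one marking, at the end of the chain, or at $\infty$ if the chain is empty. The quasimap must be nonconstant on each component of the chain.

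**Lemma 10.** *$\mathrm{Cap}_d$ is a proper Deligne–Mumford stack, and the obstruction theory of (N1) is perfect on it.*

*Proof.* For distinct $b,b'\in\mathbb A^1$, consider the open locus where neither is a base point. Marking these two points identifies it with the open locus in $\mathrm{QM}_3(d)$ where the last two markings lie on one component. By Lemma 8, finitely many such charts cover $\mathrm{Cap}_d$, and any two points lie in a common chart. By (N1), only the existence of limits remains to be proved.

Take an object over the generic point of the spectrum $T$ of a discrete valuation ring. Choose two disjoint pairs $P,P'\subset\mathbb A^1(\mathbb C)$ containing no base point. After a base change, each pair gives an extension in $\mathrm{QM}_3(d)$. The two total curves map to $\mathbb P^1_T$, isomorphically away from $P\cup\{\infty\}$ and $P'\cup\{\infty\}$ respectively.

Since $M$ is separated, the two extensions agree over the regular surface $(\mathbb A^1\setminus(P\cup P'))_T$ outside finitely many closed points. A flat family over a regular surface is the direct image of its restriction to the complement of such points, because local parameters form a regular sequence on it. So the extensions agree over the whole surface.

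Now glue the first extension over $\mathbb P^1\setminus P$ to the second over $\mathbb A^1\setminus P'$. This gives the required limit. ∎

By properness, the equivariant class
$$\sum_dq^d\,\mathrm{ev}_*\big(\tau|_0\,e^{\kappa(\mathbf t)}\cap[\mathrm{Cap}_d]^{\rm vir}\big)\tag{9}$$
has coefficients in $\mathcal H[z]$. We compute it by virtual localization [GP, CKL].

The fixed loci are the $F_\lambda$ and the $F_\lambda\times_M\mathrm{QM}_2(d')$ with $d'\ge1$. In the second case, smoothing the node contributes the normal factor $-z-\psi_1$. The fixed $\mathbb P^1$ contributes $(\mathbf t|_0-\rho\mathbf t)/z$ to $\kappa(\mathbf t)$. By splitting and Proposition 9, the class (9) equals $\mathsf S\rho\mathsf V(e^{\mathbf t/z}\tau)$, where
$$\mathsf S\alpha=e^{-\rho\mathbf t/z}\alpha+\sum_{d\ge1}q^d\,\mathrm{ev}_{2*}\Big(\frac{\mathrm{ev}_1^*(e^{-\rho\mathbf t/z}\alpha)\,e^{\kappa(\mathbf t)}}{-z-\psi_1}\cap[\mathrm{QM}_2(d)]^{\rm vir}\Big).$$
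Note that $\mathsf S=\mathrm{id}-B(0,\mathbf t)z^{-1}+O(z^{-2})$.

Thus $\mathsf S\rho\Psi\Phi$ has no negative powers of $z$. The inverse of $\Phi$ has none either, so $\mathsf S\rho\Psi$ has none. But $\mathsf S\rho\Psi=\rho+O(z^{-1})$, hence $\mathsf S\rho\Psi=\rho$. The coefficient of $z^{-1}$ gives
$$B(0,\mathbf t)\circ\rho=\rho\circ\mathsf B(\mathbf t).\tag{10}$$

### 4.2. Comparison with stable maps

The following argument is in the spirit of [DW, HM].

**Lemma 11.** *Let $E(a,t)\in\operatorname{End}(\mathcal H)[[q,a,t]]$ vanish at the origin and satisfy $E(a,0)1\equiv a\bmod q$. Suppose every first derivative of $E$ in $a$ or $t$ commutes with every first derivative in $a$. Then $E$ depends only on $q$ and $\sigma=E(a,t)1$.*

*Proof.* Use $(\sigma,t)$ as formal coordinates over $\mathbb Q[[q]]$. The derivative of $E$ in $t_i$ at fixed $\sigma$ kills $1$ and commutes with all the operators $\partial_aE$. It therefore kills the vectors $(\partial_aE)1$. These form a basis, so the derivative vanishes. ∎

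We check that $B(a,\mathbf t)$ satisfies the hypotheses. Modulo $q$ it is multiplication by $a+\rho\mathbf t$. Its $a$-derivatives commute by the usual WDVV argument, which needs only splitting and the additivity of $\kappa$.

For the mixed derivatives, use the universal curve over $\mathrm{QM}_{k+3}(d)$ with the pulled-back virtual class. Stabilization gives a map from it to $\mathbb P^1$ sending the first three markings to $0,\infty,1$. This map is pulled back from the universal prestable curve. There, the fibre over $0$ is the reduced sum of:

* the first section;
* the divisors on which a node separates the moving point and the first marking from the second and third markings.

Insert $\tau_i$ at the moving point and $\gamma\in\mathcal H$ at the third marking. By splitting, the fibre over $0$ gives $\partial_\gamma B\circ\partial_{t_i}B$. The section accounts for the term $\rho(\tau_i)$ of $\partial_{t_i}B$. The fibre over $\infty$ gives the product in the opposite order. The two fibres are linearly equivalent, so the operators commute.

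Next let $B^{\rm GW}$ be defined like $B(a,0)$, but using stable maps and with $a$ replaced by a descendant insertion $a+\sum_{j\ge1}a_j\psi^j$. By WDVV, Lemma 11 applies to $B^{\rm GW}$, with the $a_j$ as parameters. By (N2),
$$B(a,0)=B^{\rm GW}\big(a+\mu(-\psi)\big).$$

Applying Lemma 11 twice gives $B(0,\mathbf t)=B^{\rm GW}(\sigma)$ for some primary class $\sigma$. The string equation gives $B^{\rm GW}(\sigma)1=\sigma$. Hence $\sigma=\rho(\mathsf B(\mathbf t)1)$ by (10), and (10) becomes the statement of Theorem 3. ∎

*Proof of Corollary 4.* We have $\mathsf B(\mathbf t)1=\mathbf t+\sum_{d\ge1}q^d\,b_d(\mathbf t)$, where each $b_d$ is a formal power series in $\mathbf t$. So the equation
$$\mathsf B(\mathbf t)1=t_2\tau_2+\dots+t_k\tau_k$$
has a unique solution $\mathbf t$, found by successive approximation in $q$. Let $\mathsf P_d(\tau_1,\dots,\tau_k)$ be the coefficient of $q^dt_2\cdots t_k$ in $\mathsf B(\mathbf t)\tau_1$.

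Theorem 3 gives the required identity for $k\ge1$, and the divisor equation gives it for $k=0$. Neither $n$ nor $H$ occurs in (2), (3) or (4). ∎

## 5. Proof of Theorem 1

### 5.1. The factorization at $\mathbf t=0$

Consider expressions $U=\int_S(KU_0+K^2U_1)$, where $U_0,U_1$ are series in $q,z^{\pm1},\phi_j,s_j$ ($j\ge1$) divisible by $q$. The series $W$ has this form. Let $O(U)$ be the operator $e^{p(s)}\mapsto e^{p(s)+U}$.

If each coefficient of $U'$ in $q$ and $s$ is polynomial in $z$, then
$$O(U)\,O(U')=O(U+U'+U\circ U'),\qquad U\circ U'=-\int_SK^2\sum_{j\ge0}(j+1)\frac{\partial U_0}{\partial s_j}\frac{\partial U_0'}{\partial\phi_{j+2}}.\tag{11}$$

To see this, write $p(s)=\sum u_\nu p_\nu$ in a basis of generators $p_\nu=p(\gamma x^j)$ with $\gamma$ homogeneous. By the composition rule for differential operators, the composite multiplies $e^{p(s)}$ by
$$\sum_\alpha\frac1{\alpha!}\,\partial_u^\alpha(e^U)\,\partial_p^\alpha(e^{U'}).$$
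Now $U$ does not involve the $u_\nu$ with $\gamma\in H^4$, and $U'$ does not involve the $p_\nu$ with $\gamma\in H^0$. For $\gamma\in H^2$, the factor $K$ makes $U$ affine in these $u_\nu$ and $U'$ affine in these $p_\nu$. The sum is therefore $\exp\big(U+U'+\sum_\nu\partial_{u_\nu}U\,\partial_{p_\nu}U'\big)$. By (2) and $\sum_a(K\cdot\gamma_a)(K\cdot\gamma^a)=K^2$, this is (11).

Let the superscripts $<$ and $\ge$ denote the negative and nonnegative parts in $z$. Put
$$W'=W-W^<\circ W^\ge .$$
The product $\circ$ ignores the $K^2$-terms, so (11) gives $\mathsf V=O(W'^<)\,O(W'^\ge)$. This is the factorization (4). Hence
$$\mathsf B(0)\,e^{p(s)}=e^{p(s)}\,[z^{-1}]W'.\tag{12}$$

### 5.2. The terms of $W'$

Put $X(x)=e^{s(x)}c(x)$ and $\tilde X(x)=e^{s(x)}c(x+K)$. Treat the $s_j$ and $\phi_j$ as independent variables. Each coefficient of $X^{\pm k}$ is then a Laurent polynomial in $x$.

All residues below are thus contour integrals of rational functions, over circles of widely separated radii. We write $\oint$ for the normalized integral in all remaining $x$- and $y$-variables.

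For positive integers $(h_1,k_1;h_2,k_2)$, set
$$d=h_1k_1+h_2k_2,\qquad w=\frac{Q^d}{k_1k_2},\qquad\Lambda=h_1(x_2-y_2)-h_2(x_1-y_1),$$
$$\Omega=\frac{w\,G}\Lambda\cdot\frac{X(y_1)^{k_1}X(y_2)^{k_2}}{X(x_1)^{k_1}X(x_2)^{k_2}}.$$
Exchanging the indices $1$ and $2$ changes the sign of $\Omega$. Unlabelled sums below run over all such quadruples.

We have $W'=\int_S\big(KT_0+K^2(T_1+T_2-T_3)\big)$, where
$$\begin{aligned}
T_0&=-\sum_{h,k}\frac{Q^{hk}}{k^2}\operatorname*{Res}_x\frac{\tilde X(x-hz)^k}{X(x)^k},\\
T_1&=-\sum_{h,k}\frac{Q^{hk}}k\operatorname*{Res}_x\frac{X(x-hz)^k}{X(x)^k}\sum_{a=1}^{h-1}\frac{c'}c(x-az),\\
T_2&=\frac12\sum\operatorname*{Res}_{x_1,x_2}(\Lambda\Omega)\big|_{y_i=x_i-h_iz},\\
T_3&=\sum\oint_{y_2\gg z\gg x_2\gg y_1\gg x_1}\frac{\Lambda\Omega}{(x_1-h_1z-y_1)(y_2-x_2+h_2z)}.
\end{aligned}$$
The first three terms come from expanding (3).

The term $T_3$ comes from $W^<\circ W^\ge$. The negative and nonnegative parts of $X(x-hz)^k$ in $z$ are obtained by evaluating $(X^k)_-$ and $(X^k)_+$ at $x-hz$, and
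$$g_-(v)=\oint_{y\ll v}\frac{g(y)}{v-y},\qquad g_+(v)=\oint_{y\gg v}\frac{g(y)}{y-v}.$$
The product (11) pairs $\log X(v_1)$ with $\log X(v_2)$ to give $-(v_2-v_1)^{-2}$, expanded for $v_2\gg v_1$. The four pairings add up to $k_1k_2G$, which gives the formula for $T_3$.

Since $[z^{-1}]g(x-hz)=-h^{-1}\operatorname{Res}g$, we have
$$[z^{-1}]T_0=\sum_{h,m}\frac{Q^{hm}}{hm^2}\operatorname{Res}X^{-m}\operatorname{Res}\tilde X^m.\tag{13}$$
In $T_3$ the $z$-contour encloses only the pole $z=(x_1-y_1)/h_1$, so
$$[z^{-1}]T_3=\sum\oint_{y_2\gg x_2\gg y_1\gg x_1}\Omega .\tag{14}$$

### 5.3. Moving the contours

Let $I=\sum\oint\Omega$, taken over $y_2\gg y_1\gg x_1,x_2$ with the $x_i$ in standard order. We evaluate $I$ in two ways.

First move the $y_2$-circle inside the $y_1$-circle. By antisymmetry the resulting sum is $-I$. We cross the poles $\Lambda=0$ and $y_2=y_1$. The hyperplane $\Lambda=0$ is parametrized by $y_i=x_i-h_iz$, and it contributes $2[z^{-1}]T_2$. So
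$$2I=2[z^{-1}]T_2+\sum\oint\operatorname*{Res}_{y_2=y_1}\Omega .$$

Second, deform the contour of $I$ to that of (14). Move $x_2$ outside $x_1$ where necessary, and then move $y_1$ inside $x_2$. The variable $y_2$ stays largest, so $\Lambda$ does not vanish.

Let $\sum'$ denote the sum over $h_1\le h_2$, with weight $\frac12$ when $h_1=h_2$. Comparing the two evaluations gives
$$[z^{-1}](T_2-T_3)=R_x+R_y+R_{xy},$$
where
$$R_x=-{\sum}'\oint\operatorname*{Res}_{x_2=x_1}\Omega,\qquad R_y=-\frac12\sum\oint\operatorname*{Res}_{y_2=y_1}\Omega,\qquad R_{xy}=\sum\oint\operatorname*{Res}_{y_1=x_2}\Omega .$$

Each of these is a residue at a double pole. For $i+j\ne0$, use $X^i(X^j)'=\frac j{i+j}(X^{i+j})'$ and integrate by parts. With $y$ the largest variable, we obtain
$$R_x=-{\sum}'\frac{d\,w}{k_1+k_2}\oint\frac{X(x)^{-k_1-k_2}X(v)^{k_1}X(y)^{k_2}}{\big((h_2-h_1)x+h_1y-h_2v\big)^2},$$
$$R_y={\sum}'\frac{d\,w}{k_1+k_2}\oint\frac{X(x)^{-k_2}X(v)^{-k_1}X(y)^{k_1+k_2}}{\big(h_1x+(h_2-h_1)y-h_2v\big)^2}.$$
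In $R_y$ we also used the symmetry of the summand under exchange of the indices. Likewise, the terms of $R_{xy}$ with $k_1\ne k_2$ are
$$\frac{d\,w}{k_1-k_2}\oint\frac{X(x)^{-k_1}X(v)^{k_1-k_2}X(y)^{k_2}}{\big(h_2x+h_1y-(h_1+h_2)v\big)^2}.\tag{15}$$

These terms cancel in pairs:

* If $k_1>k_2$, then (15) cancels the term of $R_x$ indexed by $(h_1,\,k_1-k_2;\ h_1+h_2,\,k_2)$.
* If $k_1<k_2$, then (15) cancels the term of $R_y$ indexed by $(h_2,\,k_2-k_1;\ h_1+h_2,\,k_1)$.

Both substitutions preserve $d$. They account, exactly once each, for all terms of $R_x$ and $R_y$ with $h_1<h_2$.

Now take a term of $R_{xy}$ with $k_1=k_2=k$. Put $h=h_1+h_2$ and $v_0=(h_1y+h_2x)/h$. The term is
$$\frac{Q^{hk}}{k^2}\oint\frac{X(y)^k}{X(x)^k}\Big(\frac{k\,(X'/X)(v)}{h(v-v_0)}-\frac{h_2}{h^2(v-v_0)^2}\Big)=-\frac{Q^{hk}}{hk}\oint\frac{X(y)^k}{X(x)^k}\,\frac{c'}c(v_0),$$
because $v_0\gg v$ and $(X'/X)_-=c'/c$. Substituting $y=x-hz$ gives $v_0=x-h_1z$. So these terms add up to $-[z^{-1}]T_1$.

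Only the terms of $R_x$ and $R_y$ with $h_1=h_2$ remain. Thus $[z^{-1}](T_1+T_2-T_3)$ equals
$$\sum_{h,m}\frac{Q^{hm}}{2h}\sum_{k+l=m}\frac{\{X^{-k},X^{-l}\}\operatorname{Res}X^m-\{X^k,X^l\}\operatorname{Res}X^{-m}}{kl}.$$
Combining this with (13), and using $K^3=0$, we get
$$[z^{-1}]W'=\sum_{h,m\ge1}\frac{Q^{hm}}h\int_SK\,A_m^+(X^{-1})\,A_m^-(\tilde X).\tag{16}$$

At $s=0$ we have $X^{-1}=O(x^{-r})$ with $r\ge2$, so every $A_m^+(X^{-1})$ vanishes. Hence $\mathsf B(0)1=0$, and $\sigma=0$ in Theorem 3. Theorem 1 now follows from Theorem 3, (12) and (16). ∎

## 6. The one-point invariants

*Proof of Corollary 2.* The divisor $\rho\,p(x)$ has degree $-d$ on an extremal curve of degree $d$. Take $s=ux$ in Theorem 1. Since $r\ge2$, to first order in $u$ we have
$$A_m^+(e^{-ux}/c)=-u\operatorname{Res}(x/c^m).$$
This equals $-u$ if $(r,m)=(2,1)$ and vanishes otherwise. So the invariants vanish for $r\ge3$.

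For $r=2$, the class $c_3$ is unchanged by twisting. Hence $\rho\,A_1^-(c(x+K))=-c_3(\mathcal V)$ modulo $H^4(S)$. The divisor equation gives
$$-d\,\langle\alpha\rangle_{0,d}=\frac1d\int_{M\times S}\alpha\,K\,c_3(\mathcal V).\qquad∎$$

**Recovering (1).** The cycles $\Xi_1,\dots,\Xi_4$ of [LQ1] lie in a projective bundle $\mathbb P(\mathcal E)$ over $\mathbb P^1\times\mathbb P^2$, where $c_1(\mathcal E)=(2,-1)$. It parametrizes the kernels of length-one quotients of the bundles in the family $\mathcal E$.

Let $\xi=c_1(\mathcal O_{\mathbb P(\mathcal E)}(1))$. On this family $c_3(\mathcal V)=\Delta\cdot(c_1(\mathcal E)-K-2\xi)$, where $\Delta$ is the diagonal of $\mathbb P^2$. So
$$-\int_SK\,c_3(\mathcal V)=(0,3)\cdot\big((2,2)-2\xi\big).$$
This is the class evaluated in [LQ1, §7], and its degrees on $\Xi_1,\dots,\Xi_4$ are $-6,\,12,\,0,\,-6$. On $\Xi_5$ and $\Xi_6$, the class $c_3(\mathcal V)$ is supported over finitely many points of $S$, so $K\,c_3(\mathcal V)=0$. This gives (1), which was not used in any of the proofs above.
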